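\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathsf{T}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\chr}{char}
\DeclareMathOperator{\dist}{dist}

\title{The rank metric determines the characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Matrices over a field form a metric space under the distance $\rk(A-B)$. We decide when this metric over one field can be reproduced over another, if distances may be rescaled and the new matrices may be arbitrarily large. All finite sets of $n\times n$ matrices over $K$ embed over $L$ with distortion $1$ if and only if $n\le 2$ or $K$ and $L$ have the same characteristic.

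When the characteristics differ, we show that the worst-case distortion is $n^{\kappa+o(1)}$ for some $\kappa>0$. Consequently, metric ultraproducts of general linear groups of different characteristic admit no bi-Lipschitz embedding into one another. We derive these results from a rigidity theorem that recovers a projective plane from the pairwise distances in an almost isometric copy of the $3\times 3$ matrices.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background on the rank metric}

Let $M_n(K)$ be the set of $n\times n$ matrices over a field $K$, with the \emph{rank metric} $\rk(A-B)$. A classical theorem of Hua says that, for $n\ge 2$, the isometries of this space are generated by translations, multiplications by invertible matrices, transposition and field automorphisms; see Wan~\cite{Wan}. Results of this kind have been extended to maps that need not be onto, for instance by \v{S}emrl~\cite{Semrl} for matrices and by Pankov~\cite{Pankov} for Grassmann graphs. They concern maps that send pairs at distance one to pairs at distance one.

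In many applications the natural unit of distance is much larger than one. This is the case for the rank-metric codes of Delsarte~\cite{Delsarte} and the subspace codes of K\"otter and Kschischang~\cite{KK}. It is also the case for the linear sofic groups of Arzhantseva and P\u{a}unescu~\cite{AP}, which are the groups that can be approximated by invertible matrices in the normalized rank metric. Here one is led to maps that preserve distances only approximately and up to a large scaling factor.

The characteristic is known to survive rescaling if one records the dimensions of all sums in a family of subspaces. Dougherty, Freiling and Zeger~\cite{DFZ05} used the Fano and non-Fano configurations in this way to show that linear network codes can be suboptimal. Blasiak, Kleinberg and Lubetzky~\cite{BKL} turned these configurations into linear inequalities and amplified the resulting gaps by taking products; see also~\cite{DFZ15}. Such inequalities involve sums of three or more subspaces, whereas a metric records information about pairs only.

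\subsection{Changing the field}

The \emph{distortion} of an injective map $f\colon (X,d)\to (Y,\rho)$ is
\[
\dist(f)\coloneqq \sup_{x\ne y}\frac{\rho(f(x),f(y))}{d(x,y)}\cdot\sup_{x\ne y}\frac{d(x,y)}{\rho(f(x),f(y))}.
\]
For a finite metric space $X$ with at least two points and a field $L$, let $c_L(X)$ be the infimum of $\dist(f)$ over all $N$ and all injective $f\colon X\to M_N(L)$. Put
\[
D_{K,L}(n)\coloneqq\sup\{c_L(X): X\subseteq M_n(K)\text{ finite}\}.
\]
Sending the points of $X$ to distinct diagonal matrix units shows that $1\le D_{K,L}(n)\le n$. We study the following question.

\begin{question}\label{q:main}
For which fields $K$ and $L$ is $D_{K,L}(n)$ bounded as $n\to\infty$?
\end{question}

This is a metric counterpart of the question whether linear soficity depends on the field. We do not know of a published statement of it in this form. Our first two theorems answer it completely.

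\begin{theorem}\label{thm:iff}
Let $K$ and $L$ be fields and let $n\ge1$. Then $D_{K,L}(n)=1$ if and only if $n\le 2$ or $\chr K=\chr L$.
\end{theorem}

So, once rescaling is allowed, the $2\times 2$ matrices no longer detect the characteristic, although Hua's theorem applies to them. For larger matrices the distortion grows as a power of $n$.

\begin{theorem}\label{thm:growth}
Let $K$ and $L$ be fields of different characteristic. There is $c>0$, depending only on the two characteristics, such that $D_{K,L}(n)\ge n^{c}/3$ for all $n$. Moreover, there is $\kappa=\kappa(K,L)\in[c,1]$ such that
\[
D_{K,L}(n)=n^{\kappa+o(1)}.
\]
\end{theorem}

The same obstruction applies to two related families of spaces. The \emph{subspace metric} on the subspaces of a finite-dimensional vector space is $d(V,W)=\dim(V+W)-\dim(V\cap W)$. A \emph{universal linear sofic group} over $K$ is a metric ultraproduct, along a nonprincipal ultrafilter, of groups $\mathrm{GL}_{n_i}(K)$ with $n_i\to\infty$ and with the metrics $\rk(A-B)/n_i$.

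\begin{corollary}\label{cor:spaces}
Let $K$ and $L$ be fields of different characteristic, and let $c$ be as in Theorem~\ref{thm:growth}.
\begin{enumerate}[label=(\alph*)]
\item Every embedding of the $n$-dimensional subspaces of $K^{2n}$ into the subspaces of $L^N$, for any $N$, has distortion at least $n^c/3$.
\item No universal linear sofic group over $K$ admits a bi-Lipschitz embedding, even as a metric space, into one over $L$.
\end{enumerate}
\end{corollary}

When $K$ is finite, the obstruction takes the form of a Poincar\'e inequality, so it affects typical pairs.

\begin{theorem}\label{thm:poincare}
Let $L$ be a field with $\chr L\ne\chr\F_q$. There is $\theta<1$ such that, for all $n$, $N$ and $f\colon M_n(\F_q)\to M_N(L)$,
\[
\E\,\rk\big(f(X)-f(Y)\big)\le 5n^{\theta}\,\E\,\rk\big(f(X+Z)-f(X)\big).
\]
Here $X,Y,Z$ are independent, $X$ and $Y$ are uniform in $M_n(\F_q)$, and $Z$ is uniform among the matrices of rank one.
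\end{theorem}

For $L=\F_q$, the identity map shows that no such $\theta<1$ exists.

Two limitations should be noted. Our proof uses compactness, so it gives no explicit value of $c$, and we do not determine $\kappa$. Also, our results concern metric embeddings. They do not decide whether the class of linear sofic groups depends on the field.

\subsection{Proof overview}

All of our lower bounds come from the following statement.

\begin{theorem}\label{thm:rigid}
If $\chr K\ne\chr L$, then $D_{K,L}(3)>1$.
\end{theorem}

Suppose that $D_{K,L}(3)=1$. We take better and better embeddings $f$ of larger and larger finite subsets of $M_3(K)$, with $f(0)=0$, and pass to a limit. The column spaces of the matrices $f(A)$ then become subspaces $C(A)$ of a single vector space over $L$, of normalized dimension $\rk A$.

Two model cases suggest what to expect. If $f(A)=A$, the column space of $f(as^\T)$ depends only on $a$. If $f(A)=A^\T$, it depends only on $s$. The main point of the proof is that the pairwise distances force a direct sum of these two behaviors. Comparing an upper and a lower bound for the rank of a difference, we find that
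\[
C(as^\T)=\big(C(as^\T)\cap C(at^\T)\big)\oplus\big(C(as^\T)\cap C(bs^\T)\big)
\]
whenever $a,b$ are independent and $s,t$ are independent. The third dimension lets us compare these decompositions for different $t$ and $b$. After transposing if necessary, the first summands form a representation over $L$ of the projective plane over $K$. Von Staudt's classical construction of addition then shows that the characteristics agree.

To obtain Theorem~\ref{thm:growth}, we prove that $D_{K,L}$ is supermultiplicative. By duality, a lower bound on distortion is a linear inequality between distances. Rank is multiplicative under Kronecker products, so two such inequalities can be applied one after the other once we have averaged over translations. Amplifying a constant gap by iteration is a familiar idea; compare~\cite{BKL} and the metric dichotomy theorem of Mendel and Naor~\cite{MN}.

\subsection{Structure of the paper}
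Section~\ref{sec:prelim} contains three standard tools. In Section~\ref{sec:consequences} we deduce Theorem~\ref{thm:iff}, Corollary~\ref{cor:spaces} and Theorem~\ref{thm:poincare} from Theorems~\ref{thm:growth} and~\ref{thm:rigid}. Section~\ref{sec:limit} constructs the limit, and Section~\ref{sec:rigid} uses it to prove Theorem~\ref{thm:rigid}. Theorem~\ref{thm:growth} is proved in Section~\ref{sec:growth}.

\section{Preliminaries}\label{sec:prelim}

We write $\col X$ and $\row X$ for the column and row spaces of a matrix $X$. The following estimates are classical; see Marsaglia and Styan~\cite{MS}.

\begin{lemma}\label{lem:rank}
Let $X$ and $Y$ be matrices of the same size, and put $\gamma=\dim(\col X\cap\col Y)$ and $\gamma'=\dim(\row X\cap\row Y)$. Then
\begin{align}
\rk(X-Y)&\le \rk X+\rk Y-\max\{\gamma,\gamma'\},\label{eq:upper}\\
\rk(X-Y)&\ge \rk X+\rk Y-\gamma-\gamma',\label{eq:lower}\\
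\dim(\col X+\col Y)&\le \rk Y+\rk(X-Y).\label{eq:span}
\end{align}
\end{lemma}

\begin{proof}
The inclusion $\col(X-Y)\subseteq\col X+\col Y$ and its analog for rows give~\eqref{eq:upper}. The identity $\col X+\col Y=\col Y+\col(X-Y)$ gives~\eqref{eq:span}. For~\eqref{eq:lower}, write $X=PQ$ and $Y=P'Q'$ with inner dimensions $\rk X$ and $\rk Y$, and let $k=\rk X+\rk Y$. Then
\[
X-Y=\begin{pmatrix}P&P'\end{pmatrix}\begin{pmatrix}Q\\-Q'\end{pmatrix}
\]
is a product with inner dimension $k$ whose factors have ranks $k-\gamma$ and $k-\gamma'$. Sylvester's rank inequality gives the claim.
\end{proof}

\begin{lemma}\label{lem:base}
If $\chr K=\chr L$, then every finite $X\subseteq M_n(K)$ embeds with distortion $1$ in some $M_N(L)$. In particular, $c_L$ depends only on $\chr L$.
\end{lemma}

\begin{proof}
Let $K_0$ be the common prime field. Prescribing the ranks of all pairwise differences of $|X|$ matrices of size $n\times n$ is a Boolean combination of polynomial equations over $K_0$ in their entries. This system has a solution over $K$. By the Nullstellensatz it has one over the algebraic closure of $K_0$, and hence over a finite extension $E$ of $K_0$. Regarding $E$-linear maps as $K_0$-linear maps multiplies all ranks by $[E:K_0]$. Extending scalars from $K_0$ to $L$ preserves ranks.
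\end{proof}

The last tool is the usual duality between distortion and linear inequalities; compare~\cite[Chapter~15]{Matousek}.

\begin{lemma}\label{lem:dual}
Let $(X,d)$ be a finite metric space and let $D=c_L(X)$. There are probability distributions $\mu$ and $\nu$ on the ordered pairs of distinct points of $X$ such that, for every $N$ and every $f\colon X\to M_N(L)$,
\[
D\cdot\E_{(x,y)\sim\mu}\frac{\rk(f(x)-f(y))}{d(x,y)}\le \E_{(x,y)\sim\nu}\frac{\rk(f(x)-f(y))}{d(x,y)}.
\]
\end{lemma}

\begin{proof}
If $D=1$, take $\mu=\nu$. Suppose that $D>1$. Each map $f$ gives a vector with coordinates $\rk(f(x)-f(y))/d(x,y)$, indexed by the pairs. Let $\mathcal K$ be the closure of the set of nonnegative multiples of these vectors. Taking the block-diagonal sum of two maps adds their vectors, so $\mathcal K$ is a convex cone. By the definition of $D$, every $v\in\mathcal K$ satisfies $\max_e v_e\ge D\min_e v_e$.

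Thus $\mathcal K$ is disjoint from the open convex cone $\mathcal O=\{v: Dv_e>v_{e'}\text{ for all }e,e'\}$, which contains the all-ones vector. Hence some nonzero linear functional is nonpositive on $\mathcal K$ and nonnegative on $\mathcal O$. By Farkas' lemma it has the form $\sum_{e,e'}\pi(e,e')(Dv_e-v_{e'})$ with $\pi\ge0$. Normalize $\pi$ to have total mass one, and let $\mu$ and $\nu$ be its marginals.
\end{proof}

\section{Proofs of Theorem~\ref{thm:iff}, Corollary~\ref{cor:spaces} and Theorem~\ref{thm:poincare}}\label{sec:consequences}

In this section we assume Theorems~\ref{thm:growth} and~\ref{thm:rigid}. The case $n\le2$ of Theorem~\ref{thm:iff} comes from a more general fact.

\begin{lemma}\label{lem:clifford}
Let $(X,d)$ be a finite metric space whose nonzero distances lie in $\{1,2\}$. Then $c_L(X)=1$ for every field $L$.
\end{lemma}

\begin{proof}
Let $m=|X|$, let $(e_x)_{x\in X}$ be the standard basis of $L^X$, and define the quadratic form
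\[
Q\Big(\sum_x\lambda_xe_x\Big)=\sum_{\{x,y\}:\,d(x,y)=2}\lambda_x\lambda_y.
\]
In the Clifford algebra of $Q$ we have $v^2=Q(v)$ for all $v\in L^X$. For any ordered basis $v_1,\dots,v_m$ of $L^X$, the $2^m$ products $v_{i_1}\cdots v_{i_k}$ with $i_1<\dots<i_k$ form a basis of this algebra. This holds in every characteristic, and also for degenerate forms~\cite[Chapter~II]{Chevalley}.

Let $\Lambda(v)$ denote left multiplication by $v$. If $Q(v)\ne0$, then $\Lambda(v)$ is invertible, so it has rank $2^m$. If $v\ne0$ and $Q(v)=0$, choose a basis with $v_1=v$. Then $\Lambda(v)$ kills the basis products containing $v_1$ and sends the others to distinct basis products, so it has rank $2^{m-1}$. Since $Q(e_x-e_y)$ equals $-1$ when $d(x,y)=2$ and $0$ when $d(x,y)=1$, we get
\[
\rk\big(\Lambda(e_x)-\Lambda(e_y)\big)=2^{m-1}d(x,y).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iff}]
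If $n\le2$ or $\chr K=\chr L$, apply Lemma~\ref{lem:clifford} or Lemma~\ref{lem:base}, respectively. Padding matrices with zeros shows that $D_{K,L}$ is nondecreasing, so in the remaining case $D_{K,L}(n)\ge D_{K,L}(3)>1$ by Theorem~\ref{thm:rigid}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:spaces}]
(a) The graphs of $A,B\in M_n(K)$ are $n$-dimensional subspaces of $K^{2n}$ at distance $2\rk(A-B)$. By Theorem~\ref{thm:growth}, it is therefore enough to show that $c_L(\mathcal V)=1$ for every finite family $\mathcal V$ of subspaces of $L^N$. By Lemma~\ref{lem:base} we may extend scalars and assume that $L$ is infinite.

For $V\in\mathcal V$, put $\widehat V=V\oplus V^\perp\subseteq L^{2N}$, where $\perp$ refers to the standard bilinear form. Then $\dim\widehat V=N$, and
\[
\dim(\widehat V\cap\widehat W)=\dim(V\cap W)+\dim(V+W)^\perp=N-d(V,W).
\]
As $L$ is infinite, the finitely many spaces $\widehat V$ have a common complement. In suitable coordinates they are thus the graphs of matrices $A_V\in M_N(L)$. Now $\dim(\widehat V\cap\widehat W)=\dim\ker(A_V-A_W)$, and so $\rk(A_V-A_W)=d(V,W)$.

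(b) Fix $n$. The map $A\mapsto\left(\begin{smallmatrix}I&A\\0&I\end{smallmatrix}\right)$ embeds $M_n(K)$ isometrically in $\mathrm{GL}_{2n}(K)$. Repeat this block $\lfloor n_i/(2n)\rfloor$ times and fill the rest of the diagonal with ones. This shows that a universal linear sofic group over $K$ contains a copy of $M_n(K)$ with all distances divided by $2n$. Suppose that it embeds with distortion $D<\infty$ in such a group over $L$. Choosing representatives for the images of a finite set $X\subseteq M_n(K)$ gives maps from $X$ to matrices over $L$ whose distortions have limit at most $D$ along the ultrafilter. Hence $D_{K,L}(n)\le D$ for all $n$, contrary to Theorem~\ref{thm:growth}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poincare}]
Let $D=c_L(M_3(\F_q))$, so that $1<D\le3$ by Theorem~\ref{thm:rigid}. For $0\le r\le n$, let $\psi(r)$ be the mean of $\rk(f(X+W)-f(X))$, where $W$ is uniform among the matrices of rank $r$ and independent of $X$. A uniform matrix of rank $r+r'\le n$ is the sum of a uniform matrix of rank $r$ and a (dependent) uniform matrix of rank $r'$. Hence $\psi(r+r')\le\psi(r)+\psi(r')$.

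Suppose that $1\le r\le n/3$. For $A\in M_3(\F_q)$, let $A^*\in M_n(\F_q)$ be $A\otimes I_r$ padded with zeros, and define
\[
F(A)=\bigoplus_{S\in M_n(\F_q)}\ \bigoplus_{P,Q\in\mathrm{GL}_n(\F_q)} f(S+PA^*Q).
\]
If $\rk(A-B)=i$, then $\rk(F(A)-F(B))$ equals $\psi(ir)$ times the number of blocks. By subadditivity, $\psi(r)$ is the largest of the numbers $\psi(ir)/i$ for $i=1,2,3$. Since $F$ is either not injective or has distortion at least $D$, we have $\psi(2r)\le2\psi(r)/D$ or $\psi(3r)\le3\psi(r)/D$. In both cases,
\[
\psi(3r)\le\lambda\psi(r),\qquad\text{where }\lambda\coloneqq1+2/D\in[5/3,3).
\]
Thus $\psi(3^j)\le\lambda^j\psi(1)$ whenever $3^j\le n$. Put $\theta=\log_3\lambda<1$. Expanding any $r\le n$ in base $3$, we obtain
\[
\psi(r)\le2\sum_{0\le j\le\log_3n}\lambda^j\psi(1)\le\frac{2\lambda}{\lambda-1}\,n^\theta\psi(1)\le5n^\theta\psi(1).
\]
The left-hand side of the inequality in the theorem is a weighted average of the numbers $\psi(r)$.
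\end{proof}

\section{The limit of almost isometric embeddings}\label{sec:limit}

A \emph{measured lattice over $L$} is a family of subspaces of an $L$-vector space that contains $0$ and is closed under finite sums and intersections, together with a real-valued function $\delta$ on the family such that
\begin{itemize}
\item $\delta(0)=0$ and $\delta(V+W)+\delta(V\cap W)=\delta(V)+\delta(W)$;
\item $\delta(V)<\delta(W)$ whenever $V\subsetneq W$.
\end{itemize}
Thus $\delta$ behaves like a dimension, except that it need not be an integer. The aim of this section is to prove the following.

\begin{proposition}\label{prop:limit}
Suppose that $K$ is countable and $D_{K,L}(3)=1$. Then there are elements $C(A)$, for $A\in M_3(K)$, of a measured lattice over $L$ with the following properties.
\begin{enumerate}[label=\textup{(C\arabic*)}]
\item\label{C1} $\delta(C(A))=\rk A$.
\item\label{C2} If $\rk(A-B)=\rk A+\rk B$, then $C(A)\cap C(B)=0$.
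\item\label{C3} If $\rk(A-B)=\rk A-\rk B$, then $C(B)\subseteq C(A)$.
\item\label{C4} If $X$, $Y$, $Z$, $X-Y$ and $X-Z$ have rank one and $Y-Z$ has rank two, then
\[
C(X)=\big(C(X)\cap C(Y)\big)\oplus\big(C(X)\cap C(Z)\big).
\]
\end{enumerate}
\end{proposition}

We use a version of the standard rank ultraproduct; see~\cite{ES,AP}. Fix a nonprincipal ultrafilter on $\mathbb N$. All limits in this section are taken along it. Let $U_m$ be finite-dimensional $L$-vector spaces and let $u_m$ be positive integers. Call a sequence $V=(V_m)$ of subspaces $V_m\subseteq U_m$ \emph{admissible} if $\dim V_m=O(u_m)$, and put $\delta(V)=\lim\dim V_m/u_m$. Sums and intersections of sequences are taken termwise.

Let $\mathcal M$ be the vector space of all sequences of linear maps $T_m\colon L^{u_m}\to U_m$, modulo those with $\lim\rk T_m/u_m=0$. For admissible $V$, let $[V]\subseteq\mathcal M$ consist of the classes that have a representative with $\operatorname{im}T_m\subseteq V_m$ for all $m$.

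\begin{lemma}\label{lem:lattice}
For admissible $V$ and $W$ we have $[V+W]=[V]+[W]$ and $[V\cap W]=[V]\cap[W]$. The subspaces $[V]$, with $\delta([V])\coloneqq\delta(V)$, form a measured lattice over $L$.
\end{lemma}

\begin{proof}
A linear map into $V_m+W_m$ is the sum of a map into $V_m$ and a map into $W_m$. This gives the first identity. For the second, suppose that one class has representatives $(T_m)$ and $(T'_m)$ with images in $V_m$ and $W_m$, respectively. Let $\pi_m$ be a projection of $L^{u_m}$ onto $\ker(T_m-T'_m)$. Then $T_m\pi_m$ has image in $V_m\cap W_m$, and $\rk(T_m-T_m\pi_m)\le\rk(T_m-T'_m)$. So the class lies in $[V\cap W]$. The other inclusion is clear.

Next we show that
\begin{equation}\label{eq:incl}
[V]\subseteq[W]\quad\Longleftrightarrow\quad\delta(V\cap W)=\delta(V).
\end{equation}
Write $V_m=(V_m\cap W_m)\oplus V'_m$. If $\delta(V')=0$, then composing a map into $V_m$ with the projection onto $V_m\cap W_m$ along $V'_m$ does not change its class, so $[V]\subseteq[W]$. If $\delta(V')>0$, choose $T_m$ with image in $V'_m$ and of rank $\min\{u_m,\dim V'_m\}$. The quotient map $U_m\to U_m/W_m$ is injective on $V'_m$, so $\rk(T_m-T'_m)\ge\rk T_m$ for every $T'_m$ with image in $W_m$. Hence the class of $(T_m)$ lies in $[V]$ but not in $[W]$. This proves~\eqref{eq:incl}.

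By~\eqref{eq:incl}, the function $\delta([V])$ is well defined and strictly increasing. The identity for sums and intersections is inherited from dimension.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:limit}]
Let $B_1\subseteq B_2\subseteq\cdots$ be finite sets with union $M_3(K)$, each containing $0$ and at least one other point. By hypothesis there are maps $f_m\colon B_m\to M_{N_m}(L)$ and numbers $u_m>0$ such that
\[
u_m\rk(A-B)\le\rk\big(f_m(A)-f_m(B)\big)\le(1+1/m)\,u_m\rk(A-B)
\]
for all $A,B\in B_m$. We may take $u_m$ to be the least ratio of the two ranks. Then $6u_m$ is an integer, so after replacing $f_m$ by the block-diagonal sum of six copies we may assume that $u_m$ is an integer. By translating we may also assume that $f_m(0)=0$. Set $f_m(A)=0$ for $A\notin B_m$. For all $A,B\in M_3(K)$ we then have
\[
\lim\frac{\rk(f_m(A)-f_m(B))}{u_m}=\rk(A-B).
\]

Apply Lemma~\ref{lem:lattice} with $U_m=L^{N_m}$, and let
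\[
C(A)=\big[(\col f_m(A))_m\big],\qquad R(A)=\big[(\row f_m(A))_m\big].
\]
Taking $B=0$ in the limit above gives~\ref{C1} for both $C$ and $R$. Dividing~\eqref{eq:upper} by $u_m$ and passing to the limit gives~\ref{C2} for both $C$ and $R$. Under the hypothesis of~\ref{C3}, inequality~\eqref{eq:span} gives $\delta(C(A)+C(B))\le\rk A=\delta(C(A))$, so $C(B)\subseteq C(A)$.

Now let $X,Y,Z$ be as in~\ref{C4}. For $W\in\{Y,Z\}$, put $\gamma_W=\delta(C(X)\cap C(W))$ and $\gamma'_W=\delta(R(X)\cap R(W))$. Inequality~\eqref{eq:lower} gives
\[
\gamma_Y+\gamma'_Y\ge1\qquad\text{and}\qquad\gamma_Z+\gamma'_Z\ge1.
\]
On the other hand, $C(Y)\cap C(Z)=0$ and $R(Y)\cap R(Z)=0$ by~\ref{C2}. Since $\delta(C(X))=\delta(R(X))=1$, it follows that
\[
\gamma_Y+\gamma_Z\le1\qquad\text{and}\qquad\gamma'_Y+\gamma'_Z\le1.
\]
All four inequalities must therefore be equalities. So $C(X)\cap C(Y)$ and $C(X)\cap C(Z)$ are independent subspaces of $C(X)$ whose sum has the same value of $\delta$ as $C(X)$. This proves~\ref{C4}.
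\end{proof}

\section{Proof of Theorem~\ref{thm:rigid}}\label{sec:rigid}

Suppose that $D_{K,L}(3)=1$. We show that $\chr K=\chr L$. Replacing $K$ by its prime field, we may assume that $K$ is countable. Fix subspaces $C(A)$ as in Proposition~\ref{prop:limit}, and for nonzero $a,s\in K^3$ write $C(a,s)=C(as^\T)$. Properties \ref{C1}--\ref{C4} also hold for the family $A\mapsto C(A^\T)$, so every consequence of them remains true when the two arguments of $C(a,s)$ are exchanged.

If $a,b$ are independent and $s,t$ are independent, then $at^\T-bs^\T$ has rank two, and~\ref{C4} gives
\begin{equation}\label{eq:split}
C(a,s)=\big(C(a,s)\cap C(a,t)\big)\oplus\big(C(a,s)\cap C(b,s)\big).
\end{equation}

\begin{lemma}\label{lem:tau}
There is $\tau\in[0,1]$ such that, for all independent $a,b$ and all independent $s,t$,
\[
\delta\big(C(a,s)\cap C(a,t)\big)=\tau\qquad\text{and}\qquad\delta\big(C(a,s)\cap C(b,s)\big)=1-\tau.
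\]
\end{lemma}

\begin{proof}
By~\eqref{eq:split}, the two numbers add up to $1$. The second does not involve $t$, so the first does not depend on $t$. Call it $\tau(a,s)$. The first number is symmetric in $s$ and $t$, so $\tau(a,s)=\tau(a,t)$. The second is symmetric in $a$ and $b$, so $\tau(a,s)=\tau(b,s)$. Given two nonzero vectors of $K^3$, there is a third that is independent of each of them. Hence $\tau(a,s)$ is constant.
\end{proof}

Exchanging the two arguments replaces $\tau$ by $1-\tau$. We may therefore assume that $\tau>0$.

\begin{lemma}\label{lem:planes}
Let $a,b,c$ and $s,t,r$ be bases of $K^3$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{pl:a} $C(as^\T+bt^\T)=C(a,s)\oplus C(b,t)$, and this space contains $C(a,t)$.
\item\label{pl:b} The sum $C(a,s)+C(b,t)+C(c,r)$ is direct.
\item\label{pl:c} $C(a,s)\cap C(a,t)\subseteq C(a,r)$ and $C(a,s)\cap C(b,s)\subseteq C(c,s)$.
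\end{enumerate}
\end{lemma}

\begin{proof}
By~\ref{C3}, the space $C(as^\T+bt^\T)$ contains $C(a,s)$ and $C(b,t)$, which meet trivially by~\ref{C2}. The equality in~\ref{pl:a} now follows from~\ref{C1}. By~\eqref{eq:split}, the space $C(a,t)$ is the sum of its intersections with $C(a,s)$ and $C(b,t)$. This gives the rest of~\ref{pl:a}.

Since $as^\T+bt^\T-cr^\T$ has rank three,~\ref{C2} gives $C(as^\T+bt^\T)\cap C(c,r)=0$. This proves~\ref{pl:b}.

Finally,~\ref{pl:a} shows that $C(a,s)\subseteq C(a,r)+C(b,s)$ and $C(a,t)\subseteq C(a,r)+C(c,t)$. By~\ref{pl:b}, applied to the bases $a,b,c$ and $r,s,t$, these two sums intersect in $C(a,r)$. This is the first inclusion in~\ref{pl:c}. The second follows by exchanging the arguments.
\end{proof}

Let $e_1,e_2,e_3$ be the standard basis of $K^3$. For nonzero $a\in K^3$, define
\[
P_a=C(a,e_1)\cap C(a,e_2)\cap C(a,e_3).
\]
By Lemma~\ref{lem:planes}\ref{pl:c}, the space $P_a$ is already the intersection of any two of these three spaces. In particular, $\delta(P_a)=\tau$. The next lemma says that the spaces $P_a$ behave like the points of a projective plane.

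\begin{lemma}\label{lem:points}
Let $a,b,c$ be a basis of $K^3$.
\begin{enumerate}[label=\textup{(P\arabic*)}]
\item\label{P1} The sum $P_a+P_b+P_c$ is direct.
\item\label{P2} $P_{a+\beta b}\subseteq P_a+P_b$ for every $\beta\in K$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $P_a\subseteq C(a,e_1)$, $P_b\subseteq C(b,e_2)$ and $P_c\subseteq C(c,e_3)$, so~\ref{P1} follows from Lemma~\ref{lem:planes}\ref{pl:b}.

For~\ref{P2}, put $Q_i=C(a,e_i)\cap C(b,e_i)$. By~\eqref{eq:split}, we have $C(a,e_i)=P_a\oplus Q_i$ and $C(b,e_i)=P_b\oplus Q_i$. So, for $i<j$, Lemma~\ref{lem:planes}\ref{pl:a} gives
\[
\Pi_{ij}\coloneqq C(ae_i^\T+be_j^\T)=P_a\oplus P_b\oplus Q_i\oplus Q_j.
\]
By Lemma~\ref{lem:planes}\ref{pl:c} we have $Q_3\subseteq C(c,e_3)$, and this space meets $\Pi_{12}$ trivially by Lemma~\ref{lem:planes}\ref{pl:b}. Hence the sum $P_a+P_b+Q_1+Q_2+Q_3$ is direct, and therefore
\[
\Pi_{12}\cap\Pi_{13}\cap\Pi_{23}=P_a\oplus P_b.
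\]
For $i<j$, the matrix
\[
(ae_i^\T+be_j^\T)-(a+\beta b)e_i^\T=b(e_j-\beta e_i)^\T
\]
has rank one. So~\ref{C3} gives $P_{a+\beta b}\subseteq C(a+\beta b,e_i)\subseteq\Pi_{ij}$. Intersecting over the three pairs proves~\ref{P2}.
\end{proof}

It remains to read off the characteristic, which we do by von Staudt's construction.

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Write $P_i=P_{e_i}$, and let $g=e_1+e_3$ and $h=e_2-e_3$. By~\ref{P1},~\ref{P2} and a comparison of the values of $\delta$,
\[
P_g+P_3=P_1+P_3\qquad\text{and}\qquad P_h+P_2=P_2+P_3.
\]
Since $\tau>0$, we can choose a nonzero $w_1\in P_1$. The first identity gives $w_3\in P_3$ with $w_1+w_3\in P_g$, and $w_3\ne0$ because $P_1\cap P_g=0$. The second gives $w_2\in P_2$ with $w_2-w_3\in P_h$, and $w_2\ne0$ because $P_3\cap P_h=0$.

We claim that, for every integer $j\ge0$,
\begin{equation}\label{eq:staudt}
w_1+jw_2\in P_{e_1+je_2}.
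\end{equation}
Here $j$ is read in $L$ on the left and in $K$ on the right. The case $j=0$ is clear. Assume~\eqref{eq:staudt}, and put
\[
x=e_1+je_2,\qquad y=x+e_3=g+je_2,\qquad x'=y+h=e_1+(j+1)e_2.
\]
The vector $w_1+jw_2+w_3$ lies in both $P_x+P_3$ and $P_g+P_2$. Each of these two spaces has $\delta=2\tau$ and contains $P_y$ by~\ref{P2}. Their sum contains $P_x+P_2+P_3$, which has $\delta=3\tau$ by~\ref{P1}. Their intersection therefore has $\delta\le\tau$, so it equals $P_y$. Thus $w_1+jw_2+w_3\in P_y$.

Adding $w_2-w_3$, we see that $w_1+(j+1)w_2$ lies in both $P_y+P_h$ and $P_1+P_2$. Each of these has $\delta=2\tau$ and contains $P_{x'}$. Their sum contains $P_1+P_2+P_h$, which has $\delta=3\tau$. So their intersection is $P_{x'}$, and the induction is complete.

Now let $j$ be a positive integer. If $j=0$ in $K$, then~\eqref{eq:staudt} gives $jw_2\in P_1\cap P_2=0$, so $j=0$ in $L$. If $j\ne0$ in $K$, then $P_1\cap P_{e_1+je_2}=0$ by~\ref{P1}, so $w_1+jw_2\ne w_1$ and $j\ne0$ in $L$. Hence $\chr K=\chr L$.
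\end{proof}

\section{Proof of Theorem~\ref{thm:growth}}\label{sec:growth}

\begin{lemma}\label{lem:super}
For all fields $K,L$ and all $m,n\ge1$, we have $D_{K,L}(mn)\ge D_{K,L}(m)\,D_{K,L}(n)$.
\end{lemma}

\begin{proof}
Let $B_1\subseteq M_m(K)$ and $B_2\subseteq M_n(K)$ be finite sets with at least two points each. Put $D_i=c_L(B_i)$, and let $\mu_i,\nu_i$ be the distributions that Lemma~\ref{lem:dual} gives for $B_i$. Fix $\eta>0$. It suffices to find a finite $\Omega\subseteq M_{mn}(K)$ with
\begin{equation}\label{eq:goal}
c_L(\Omega)\ge\frac{D_1D_2}{1+4D_1D_2\eta}.
\end{equation}

Let $S$ be the set of Kronecker products $A_1\otimes A_2$ with $A_i\in B_i\cup(B_i-B_i)$. Note that $0\in S$. The additive group generated by $S$ is a finitely generated abelian group. It therefore has a nonempty finite subset $\Phi$ with $|(\Phi+t)\setminus\Phi|\le\eta|\Phi|$ for all $t\in S$: take the product of its torsion part with a large box in its free part. Let $\Omega=\Phi+S+S$.

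Consider an injective map $f\colon\Omega\to M_N(L)$. Let $\rho(x,y)$ be the multiple of $\rk(f(x)-f(y))$ for which the largest ratio $\rho(x,y)/\rk(x-y)$ is $1$. For nonzero $t\in S$, put
\[
\psi(t)=\frac1{|\Phi|}\sum_{x\in\Phi}\frac{\rho(x+t,x)}{\rk t},\qquad\text{so that}\qquad\frac1{\dist(f)}\le\psi(t)\le1.
\]
If $\sigma_i$ is a distribution on the ordered pairs of distinct points of $B_i$, write
\[
\Psi(\sigma_1,\sigma_2)=\E\,\psi\big((A_1-A_1')\otimes(A_2-A_2')\big),
\]
where $(A_1,A_1')\sim\sigma_1$ and $(A_2,A_2')\sim\sigma_2$ are independent.

Fix a nonzero $H\in B_2-B_2$ and $x\in\Phi$. Apply Lemma~\ref{lem:dual} to the map $A\mapsto f(x+A\otimes H)$ on $B_1$, and divide by $\rk H$. As rank is multiplicative under Kronecker products, this gives
\[
D_1\,\E_{(A,A')\sim\mu_1}\frac{\rho(x+A\otimes H,\,x+A'\otimes H)}{\rk((A-A')\otimes H)}\le\E_{(A,A')\sim\nu_1}\frac{\rho(x+A\otimes H,\,x+A'\otimes H)}{\rk((A-A')\otimes H)}.
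\]
The average of the fraction over $x\in\Phi$ is the average that defines $\psi((A-A')\otimes H)$, taken over $\Phi+A'\otimes H$ instead of $\Phi$. All terms lie in $[0,1]$, so the two averages differ by at most $\eta$. Averaging also over $H=A_2-A_2'$ with $(A_2,A_2')\sim\mu_2$, we obtain
\[
D_1\Psi(\mu_1,\mu_2)\le\Psi(\nu_1,\mu_2)+(D_1+1)\eta.
\]
The same argument in the second factor gives
\[
D_2\Psi(\nu_1,\mu_2)\le\Psi(\nu_1,\nu_2)+(D_2+1)\eta.
\]
Combining the two inequalities and using $D_1,D_2\ge1$, we get
\[
\frac{D_1D_2}{\dist(f)}\le D_1D_2\Psi(\mu_1,\mu_2)\le\Psi(\nu_1,\nu_2)+4D_1D_2\eta\le1+4D_1D_2\eta.
\]
Since $f$ was arbitrary,~\eqref{eq:goal} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
Let $K_0$ and $L_0$ be the prime fields of $K$ and $L$, and put $c=\log_3D_{K_0,L_0}(3)$. Then $0<c\le1$ by Theorem~\ref{thm:rigid}, and $D_{K,L}(3)\ge3^c$ by Lemma~\ref{lem:base}. Since $D_{K,L}$ is nondecreasing, Lemma~\ref{lem:super} gives
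\begin{equation}\label{eq:iterate}
D_{K,L}(n)\ge D_{K,L}(m)^{\lfloor\log_mn\rfloor}\qquad\text{for all }m\ge2\text{ and }n\ge1.
\end{equation}
For $m=3$, the right-hand side is at least $3^{c(\log_3n-1)}\ge n^c/3$.

Finally, let $\kappa=\sup_{m\ge2}\log_mD_{K,L}(m)$. Then $c\le\kappa\le1$, and $D_{K,L}(n)\le n^\kappa$ for all $n$. Letting $n\to\infty$ in~\eqref{eq:iterate} for each fixed $m$ shows that $\liminf_{n}\log_nD_{K,L}(n)\ge\kappa$. Hence $D_{K,L}(n)=n^{\kappa+o(1)}$.
\end{proof}

\end{document}
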